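\documentclass[11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\kks}{\omega_{\mathrm{KKS}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Maximal Weinstein neighborhoods of symmetric R-spaces]{A closed formula for the maximal Weinstein neighborhood of a symmetric R-space}
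\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bimmermann showed that a symmetric $R$-space has an explicitly described dense Weinstein neighborhood in its complexification. We give a short proof by writing down the embedding: it is the map $(x,X)\mapsto X+\sqrt{1+\ad_X^2}\,x$. The verification uses one bracket identity and needs no case distinction.
\end{abstract}

\maketitle

\section{Introduction}

A symmetric $R$-space is a compact symmetric space $N=K/H$ that is also a flag manifold $G/P$ of a real semisimple group. Spheres, Grassmannians, quadrics and the groups $\mathrm{SO}(n)$, $\mathrm{U}(n)$, $\mathrm{Sp}(n)$ are of this kind. The simplest one is the circle, which we may view as the equator of the unit sphere in $\R^3$. Here Archimedes' map
\[
\mathrm S^1\times(-1,1)\longrightarrow \mathrm S^2,\qquad (x,h)\longmapsto h\,e_3+\sqrt{1-h^2}\,x,
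\]
preserves area and misses only the poles. The point of this note is that the same formula works for every symmetric $R$-space.

\subsection*{Complexification}
The space $N_\C=G^\C/P^\C$ is Hermitian symmetric of compact type and contains $N$ as a Lagrangian submanifold \cite{Tak84}. It is an adjoint orbit in a compact Lie algebra $\fg^\vee=\fk\oplus\fp$, and so carries the Kirillov--Kostant--Souriau form $\kks$. In this picture $N$ is a $K$-orbit in $\fp$. We describe points of $TN$ by pairs $(x,X)$, where $x\in N$ and $X\in\fk$ is the infinitesimal transvection generating the tangent vector. The induced metric transfers the canonical one-form of $T^*N$ to a form $\lambda$ on $TN$. Details are recalled in Section~\ref{setup}.

\subsection*{Symplectic embedding}
Put $\rho:=\rk(N_\C)/\rk(N)$. Let $\fk=\mathfrak h\oplus\fl$ be the Cartan decomposition for $N$ and let $\fa\subset\fl$ be maximal abelian. Enlarge $\fa$ to a maximal abelian subspace $\bar\fa$ for $N_\C$, with restricted root system $\bar\Sigma$, and set
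\begin{equation}\label{box}
\Sigma:=\{\rho\,\alpha|_{\fa} : \alpha\in\bar\Sigma\},\qquad
\Box_r:=\{X\in\fa : |\beta(X)|<r\ \text{ for all }\beta\in\Sigma\}.
\end{equation}
Let $U_rN\subset TN\cong K\times_H\fl$ be the union of the $K$-translates of $\Box_r$. The following is the main result of \cite[Thm.~1 and \S3.4]{Bim25}, with a formula added.

\begin{theorem}\label{main}
For $0<r\le\rho$, the map
\begin{equation}\label{formula}
\Phi(x,X):=X+\sqrt{1+\ad_X^2}\;x
\end{equation}
is a $K$-equivariant symplectic embedding $(U_rN,\dd\lambda)\hookrightarrow(N_\C,\kks)$. For $r=\rho$ its image is open and dense. More precisely, the image is the $K^\C$-orbit containing $N$, and its complement is a proper complex analytic subset.
\end{theorem}

\subsection*{The choice of roots}
Definition \eqref{box} is the one used in the proof in \cite[\S3.3]{Bim25}. There the roots are $\bar\Sigma$ if $\rho=1$, and $\{\alpha+\alpha\circ\tau:\alpha\in\bar\Sigma\}$ if $\rho=2$, where the involution $\tau$ fixes $\fa$ pointwise. That paper also refers to $\Sigma$ as the root system of $\fk$. This cannot be taken literally in general: for $N=\mathrm U(n)$ it would produce a domain of infinite volume (Appendix~\ref{unitary}). Nothing is lost by using \eqref{box}. We show in Proposition~\ref{maximal} that, for either set of roots and any normalization of the metric, a domain that embeds equivariantly is contained in $U_\rho N$ after the corresponding fiberwise scaling, and equals it if the image is dense.

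\subsection*{Earlier work}
Explicit dense embeddings were known for spheres and real and complex projective spaces \cite{OU16,Ada22,Bim23}, and for Hermitian $N$ \cite{Bim24}. For general compact coadjoint orbits, Mart\'inez Torres \cite{MT20} identified a dense open subset with a domain in a cotangent bundle. What Theorem~\ref{main} adds to this is the exact shape of the domain. In \cite{Bim25} that shape is used to compute symplectic capacities, an application we do not revisit.

The proof in \cite{Bim25} starts from a holomorphic embedding $TN\hookrightarrow N_\C$. It analyzes the complement through polyspheres and cut loci, separately for $\rho=1$ and $\rho=2$. It then builds an invariant Liouville field, passes to a symplectic completion, and spreads out an equivariant Weinstein chart along the Liouville flow. Formula \eqref{formula} makes all of these steps unnecessary.

We do keep one idea from \cite{Bim24,Bim25}, which is to recognize a symplectic map by comparing momentum maps. Lemma~\ref{bracket} below is a Lie-theoretic form of the power associativity of Jordan triple systems \cite{Loo77}, for which we give a direct proof. Fractional powers of operators also appear in the symplectic duality of Di Scala and Loi \cite{DL08}.

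\subsection*{Outline}
Section~\ref{setup} fixes notation, and Section~\ref{embedding} contains the whole proof of Theorem~\ref{main}. The rest is not needed for that proof: Section~\ref{maximality} shows that the domain is the only possible one, and Appendix~\ref{unitary} works out the case $N=\mathrm U(n)$.

\section{Symmetric $R$-spaces}\label{setup}

\subsection{Adjoint orbits}
We use the standard model of symmetric $R$-spaces \cite{KN64,Tak84,Qua12}. It consists of a compact semisimple Lie algebra $\fg^\vee$, an involutive automorphism $\sigma$ with $(+1)$-eigenspace $\fk$ and $(-1)$-eigenspace $\fp$, and a nonzero element $\xi\in\fp$ with $\ad_\xi^3=-\ad_\xi$. Let $G^\vee$ be the adjoint group and $K\subset G^\vee$ the compact connected subgroup with Lie algebra $\fk$. Then
\[
N=K\cdot\xi\subset\fp,\qquad N_\C=G^\vee\cdot\xi\subset\fg^\vee .
\]
We fix a negative multiple $\langle\cdot,\cdot\rangle$ of the Killing form. All operators $\ad_Z$ are skew-symmetric, and $\|\ad_Z\|$ denotes the operator norm on $\fg^\vee$.

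For $y\in N_\C$ the eigenvalues of $\ad_y$ are $0,\pm i$, and $T_yN_\C$ is the image of $\ad_y$. The K\"ahler structure is given on tangent vectors $a,b$ by
\[
Ja=[y,a],\qquad \kks(a,b)=\langle y,[a,b]\rangle .
\]
The automorphism $\theta_y:=\exp(\pi\ad_y)$ is $+1$ on the kernel of $\ad_y$ and $-1$ on its image.

\subsection{The tangent bundle}
For $x\in N$, the operator $\ad_x$ interchanges $\fk$ and $\fp$. Hence $T_xN_\C$ is the sum of $T_xN=[x,\fk]\subset\fp$ and $\fl_x:=[x,\fp]\subset\fk$, and $J$ swaps the two summands. In particular $\dim N_\C=2\dim N$. Writing tangent vectors as $v=[x,X]$, we identify
\[
TN=\{(x,X): x\in N,\ X\in\fl_x\},\qquad \lambda=\langle[x,X],\dd x\rangle .
\]
This is $K\times_H\fl$ with $\fl=\fl_\xi$. For $X\in\fa$ we have $\|\ad_X\|=\max_{\alpha\in\bar\Sigma}|\alpha(X)|$, and every element of $\fl$ is $H$-conjugate to an element of $\fa$. Therefore $U_rN=\{\rho\|\ad_X\|<r\}$. It suffices to prove Theorem~\ref{main} for the largest of these sets,
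\begin{equation}\label{domain}
U:=U_\rho N=\{(x,X)\in TN:\|\ad_X\|<1\}.
\end{equation}
Roots and ranks play no further role in the proof.

\subsection{Momentum maps}
For $Z\in\fk$ let $Z^\#$ be the generator of the action of $\exp(-tZ)$, on $TN$ or on $N_\C$. On $TN$ we have $\lambda(Z^\#)=\langle[x,X],[x,Z]\rangle=\langle X,Z\rangle$, and $\lambda$ is invariant. On $N_\C$ we have $\kks(Z^\#,b)=\langle y,[[y,Z],b]\rangle=\langle Z,\ad_y^2b\rangle=-\langle Z,b\rangle$. With $\mu:=\pr_\fk\colon N_\C\to\fk$, this gives
\begin{equation}\label{momentum}
\iota_{Z^\#}\dd\lambda=-\dd\langle X,Z\rangle,\qquad
\iota_{Z^\#}\kks=-\dd\langle\mu,Z\rangle .
\end{equation}

\section{Symplectic embedding}\label{embedding}

For $(x,X)\in U$ the symmetric operator $1+\ad_X^2$ is positive definite. Its positive square root depends smoothly on $X$ and is a polynomial in $\ad_X^2$. So \eqref{formula} defines a smooth $K$-equivariant map $\Phi\colon U\to\fg^\vee$. We show in turn that
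\begin{enumerate}
\item $\Phi$ takes values in $N_\C$,
\item $\Phi$ is a symplectic embedding,
\item the image of $\Phi$ is the complement of an analytic subset.
\end{enumerate}

\subsection{A Lax equation}
Fix $(x,X)\in U$ and abbreviate $A:=\ad_X$.

\begin{lemma}\label{bracket}
For all polynomials $f$ and $g$,
\[
[f(A)x,\,g(A)x]=[x,\,f(-A)g(A)x].
\]
\end{lemma}

\begin{proof}
Let $\gamma(t):=e^{tA}x$ and $c(t):=[x,\gamma(t)]$. Since $\theta_xx=x$ and $\theta_xX=-X$, we have $\theta_x\gamma(t)=\gamma(-t)$. Thus $\gamma(t)+\gamma(-t)$ is fixed by $\theta_x$, which means that it commutes with $x$. Hence
\[
c(t)=[\gamma(-t),x]=e^{-tA}c(t).
\]
For $0<|t|<2\pi$, the only vectors fixed by $e^{-tA}$ are those in $\ker A$. So $Ac(t)=0$ for $|t|<2\pi$, and for small $s$ and $t$ we get
\[
[\gamma(s),\gamma(t)]=e^{sA}c(t-s)=[x,\gamma(t-s)].
\]
Applying $\partial_s^j\partial_t^k$ at $s=t=0$ gives $[A^jx,A^kx]=(-1)^j[x,A^{j+k}x]$.
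\end{proof}

\begin{lemma}\label{lax}
The point $\Phi(x,X)$ lies in $N_\C$.
\end{lemma}

\begin{proof}
For $t\in[0,1]$ put
\[
R_t:=\sqrt{1+t^2A^2},\qquad y(t):=\Phi(x,tX)=tX+R_tx,\qquad w(t):=R_t^{-1}Ax .
\]
Both $R_t$ and $R_t^{-1}$ are even polynomials in $A$. Lemma~\ref{bracket} therefore gives
\[
[R_tx,w]=[x,Ax]=-\ad_x^2X=X,
\]
and consequently
\[
[y,w]=tAw+X=tA^2R_t^{-1}x+X=\dot y .
\]
The solution operator of the linear equation $\dot y=-\ad_{w(t)}y$ lies in $G^\vee$. So $y(1)$ belongs to the orbit of $y(0)=x$.
\end{proof}

\subsection{Comparing the symplectic forms}

\begin{lemma}\label{symplectic}
The map $\Phi\colon U\to N_\C$ is an open embedding with $\mu(\Phi(x,X))=X$ and $\Phi^*\kks=\dd\lambda$.
\end{lemma}

\begin{proof}
The operator $\sqrt{1+\ad_X^2}$ is invertible and preserves $\fp$. From $y=\Phi(x,X)$ we thus recover
\[
X=\mu(y),\qquad x=(1+\ad_X^2)^{-1/2}\pr_\fp(y).
\]
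In particular $\Phi$ is injective.

By equivariance and \eqref{momentum}, every $Z^\#$ lies in the kernel of $\Phi^*\kks-\dd\lambda$. As $K$ is transitive on $N$, each tangent vector of $U$ is the sum of some $Z^\#$ and a vector tangent to a fiber. Since $\dd\lambda$ vanishes on the fibers, it remains to see that $\Phi^*\kks$ does too.

Fix $x$ and consider the automorphism $\varphi:=\sigma\theta_x$. It sends $x$ to $-x$ and each $X\in\fl_x$ to $-X$, so it commutes with $\ad_X^2$. Hence $\Phi$ maps the fiber over $x$ into the $(-1)$-eigenspace of $\varphi$. For $y,a,b$ in this eigenspace,
\[
\langle y,[a,b]\rangle=\langle\varphi y,[\varphi a,\varphi b]\rangle=-\langle y,[a,b]\rangle,
\]
so this number is zero. This proves $\Phi^*\kks=\dd\lambda$. Because $\dim U=\dim N_\C$, the injective map $\Phi$ is then a local diffeomorphism, and hence an open embedding.
\end{proof}

\subsection{The points at infinity}
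By Lemma~\ref{symplectic}, the image of $\Phi$ is contained in
\[
\Omega:=\{y\in N_\C:\|\ad_{\mu(y)}\|<1\}.
\]
Extend $\sigma$ complex linearly to $\fg^\C=\fg^\vee\otimes\C$, and for $y\in N_\C$ let
\[
E_y:=\ker(\ad_y+i)=\{Ja-ia:a\in T_yN_\C\}\subset\fg^\C .
\]

\begin{lemma}\label{infinity}
The subspace $E_y$ depends holomorphically on $y$, and $\Omega=\{y:E_y\cap\sigma E_y=0\}$. In particular, $N_\C\setminus\Omega$ is a proper analytic subset, and $\Omega$ is connected and dense.
\end{lemma}

\begin{proof}
Since $\mu(y)=\frac12(y+\sigma y)$, the Hermitian operator $i\ad_{\mu(y)}$ is the average of $i\ad_y$ and $\sigma(i\ad_y)\sigma$. These two have largest eigenvalue $1$, with eigenspaces $E_y$ and $\sigma E_y$. So the eigenvalues of the average are at most $1$, and its $1$-eigenspace is $E_y\cap\sigma E_y$. Its spectrum is symmetric about $0$, because $\ad_{\mu(y)}$ is real. This gives the description of $\Omega$.

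For $a\in T_yN_\C$, the curve $\exp(t\ad_{Ja})y$ has initial velocity $a$. The derivative of $y\mapsto E_y$ in the direction $a$ is therefore the map $E_y\to\fg^\C/E_y$, $e\mapsto[Ja,e]$. Now $[E_y,E_y]=0$, since $-2i$ is not an eigenvalue of $\ad_y$. Thus $[Ja,e]=i[a,e]$ for all $a$, and the derivative is complex linear in $a$.

If $(e_j)$ is a local holomorphic frame of $E$, then $N_\C\setminus\Omega$ is the set where the vectors $e_j,\sigma e_j$ are linearly dependent. This set is analytic, and it misses $N$ because $\mu|_N=0$. Finally, the complement of a proper analytic subset of a connected complex manifold is connected and dense \cite[Ch.~7]{GR84}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemmas~\ref{lax} and~\ref{symplectic} give the embedding, and its image is open in $\Omega$. The image is also closed in $\Omega$. Indeed, suppose that $\Phi(x_n,X_n)\to y\in\Omega$. Then $X_n\to\mu(y)$, and a subsequence of $x_n$ converges to some $x\in N$. The limit $(x,\mu(y))$ lies in $U$ and is mapped to $y$. By Lemma~\ref{infinity}, $\Phi(U)=\Omega$, which is dense and has analytic complement.

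It remains to identify $\Omega$ as an orbit. The map $y\mapsto E_y$ is holomorphic and $K$-equivariant, hence $K^\C$-equivariant. Since $K^\C$ commutes with $\sigma$, it preserves $\Omega$. Let $y\in\Omega$, and let $a\in T_yN_\C$ be orthogonal to the tangent space $[y,\fk]+J[y,\fk]$ of the $K^\C$-orbit. Then $Ja$ and $a$ are orthogonal to $\fk$, so $\sigma$ acts on $Ja-ia$ by $-1$. Hence $Ja-ia\in E_y\cap\sigma E_y=0$ and $a=0$. All $K^\C$-orbits in the connected set $\Omega$ are therefore open, so there is only one.
\end{proof}

\section{Maximality}\label{maximality}

Let $\nu$ be a $K$-invariant seminorm on $\fk$ and put $W_\nu:=\{(x,X)\in TN:\nu(X)<1\}$. The domains defined by the roots of $\fg^\vee$ and by the roots of $\fk$ are both of this form, with $\nu(X)$ a multiple of $\|\ad_X\|$ or of $\|\ad_X|_\fk\|$, respectively. Changing the normalization of the metric only rescales $\nu$, since $X\mapsto sX$ identifies $(W_\nu,s\,\dd\lambda)$ with $(W_{\nu/s},\dd\lambda)$.

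\begin{proposition}\label{maximal}
A $K$-equivariant symplectic embedding $(W_\nu,\dd\lambda)\hookrightarrow(N_\C,\kks)$ exists if and only if $W_\nu\subset U$. One with dense image exists if and only if $W_\nu=U$.
\end{proposition}

\begin{proof}
The conditions are sufficient by Theorem~\ref{main}. Conversely, let $F$ be such an embedding. As $W_\nu$ is connected, \eqref{momentum} gives $\mu(F(x,X))=X+C$ for a constant $C\in\fk$. On all of $N_\C$ we have $\|\ad_{\mu(y)}\|\le1$. Applying this at $F(x,\pm X)$ yields
\[
\|\ad_X\|\le\tfrac12\big(\|\ad_{C+X}\|+\|\ad_{C-X}\|\big)\le1\qquad\text{on }W_\nu .
\]
The inequality $\|\ad_X\|\le 1$ is strict because $W_\nu$ is open, so $W_\nu\subset U$.

If $F$ has dense image, then $\nu(\mu(y)-C)\le1$ for all $y\in N_\C$. Taking $y=\Phi(x,\pm X)$ gives $\nu(X)\le1$ on $U$ in the same way. Since $U$ is open, $U\subset W_\nu$.
\end{proof}

\begin{remark}
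If $\rho=2$, then $\|\ad_X|_\fk\|=\|\ad_X\|$ for $X\in\fa$. In this case the embedding theorem therefore also holds with the roots of $\fk$ and $r\le2$, provided that $N$ carries half of the induced metric.

To see the equality we use the theorem of Harish-Chandra and Moore \cite{Moo64}. It provides an orthogonal basis $e_1,\dots,e_m$ of $\bar\fa$, with dual basis $\gamma_1,\dots,\gamma_m$, such that $[e_j,Je_k]=0$ for $j\ne k$, the $\pm\gamma_j$ are roots, and all other roots have the form $\frac12(\pm\gamma_j\pm\gamma_k)$ or $\pm\frac12\gamma_j$. For $Y\in\bar\fa$, the vector $Y+\sigma Y\in\fl$ commutes with $\fa$ and so lies in $\fa$. Thus $\sigma$ preserves $\bar\fa$, with fixed space $\fa$. It permutes the vertices $\pm\gamma_j$ of the convex hull of $\bar\Sigma$, and hence the $\pm e_j$. If $\sigma e_j=-e_j$, then $Je_j\in\fl$ would be orthogonal to $\fa$ and commute with it, contradicting maximality. Since $m=2\dim\fa$, it follows that $\sigma$ fixes no $e_j$ either. For a root vector $Z$ of $\gamma_j$, the vector $Z+\sigma Z\in\fk^\C$ is then nonzero and has weight $\gamma_j|_\fa$. Hence $\|\ad_X|_\fk\|\ge\max_j|\gamma_j(X)|=\|\ad_X\|$.
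\end{remark}

\appendix

\section{Unitary groups as symmetric $R$-spaces}\label{unitary}

Take $\fg^\vee=\mathfrak{su}(2n)$ and let $\sigma$ be conjugation by $\operatorname{diag}(1_n,-1_n)$. Then $N=\mathrm U(n)$ lies in $N_\C=\mathrm{Gr}_\C(n,2n)$, and the points of $TN$ are
\[
x=\frac i2\begin{pmatrix}0&u\\u^*&0\end{pmatrix},\qquad
X=\frac i2\begin{pmatrix}B&0\\0&-u^*Bu\end{pmatrix},
\]
with $u$ unitary and $B$ Hermitian. Here $\|\ad_X\|=\|B\|$. Since $X$ and $x$ anticommute, $\ad_X^{2k}x=(2X)^{2k}x$, and \eqref{formula} becomes
\[
\Phi(x,X)=\frac i2\begin{pmatrix}B&\sqrt{1-B^2}\,u\\u^*\sqrt{1-B^2}&-u^*Bu\end{pmatrix},\qquad\|B\|<1 .
\]
For $u=1$, the matrix on the right is Halmos' unitary dilation of the contraction $B$. For $n=1$, we recover Archimedes' map.

When $B$ is scalar, $X$ is central in $\fk$, so all roots of $\fk$ vanish on it. A neighborhood of the zero section cut out by the roots of $\fk$ is thus invariant under translation along a line in each fiber. It has infinite volume and admits no symplectic embedding into $N_\C$.

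\begin{thebibliography}{Moo64}

\bibitem[Ada22]{Ada22}
N.~Adaloglou, \emph{Uniqueness of Lagrangians in $T^*\R P^2$}, arXiv:2201.09299.

\bibitem[Bim23]{Bim23}
J.~Bimmermann, \emph{Hofer--Zehnder capacity of disc tangent bundles of projective spaces}, arXiv:2306.11382.

\bibitem[Bim24]{Bim24}
J.~Bimmermann, \emph{On symplectic geometry of tangent bundles of Hermitian symmetric spaces}, arXiv:2406.16440.

\bibitem[Bim25]{Bim25}
J.~Bimmermann, \emph{Maximal Weinstein neighborhoods of symmetric R-spaces and their symplectic capacities}, arXiv:2505.02731.

\bibitem[DL08]{DL08}
A.~J.~Di Scala and A.~Loi, \emph{Symplectic duality of symmetric spaces}, Adv. Math. \textbf{217} (2008), arXiv:math/0603141.

\bibitem[GR84]{GR84}
H.~Grauert and R.~Remmert, \emph{Coherent analytic sheaves}, Springer, 1984.

\bibitem[KN64]{KN64}
S.~Kobayashi and T.~Nagano, \emph{On filtered Lie algebras and geometric structures I}, J. Math. Mech. \textbf{13} (1964), 875--907.

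\bibitem[Loo77]{Loo77}
O.~Loos, \emph{Bounded symmetric domains and Jordan pairs}, Lecture notes, University of California, Irvine, 1977.

\bibitem[Moo64]{Moo64}
C.~C.~Moore, \emph{Compactifications of symmetric spaces II: the Cartan domains}, Amer. J. Math. \textbf{86} (1964), 358--378.

\bibitem[MT20]{MT20}
D.~Mart\'inez Torres, \emph{Canonical domains for coadjoint orbits}, arXiv:2001.02623.

\bibitem[OU16]{OU16}
J.~Oakley and M.~Usher, \emph{On certain Lagrangian submanifolds of $S^2\times S^2$ and $\C P^n$}, Algebr. Geom. Topol. \textbf{16} (2016), arXiv:1311.5152.

\bibitem[Qua12]{Qua12}
P.~Quast, \emph{Real forms of Hermitian symmetric spaces, revisited}, Preprint 08/2012, Institut f\"ur Mathematik, Universit\"at Augsburg.

\bibitem[Tak84]{Tak84}
M.~Takeuchi, \emph{Stability of certain minimal submanifolds of compact Hermitian symmetric spaces}, T\^ohoku Math. J. \textbf{36} (1984), 293--314.

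\end{thebibliography}

\end{document}
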